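# Resolution of Singularities on Strips and Asymptotic Expansions of Sublevel Set and Oscillatory Integrals

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $f$ be a nonconstant real-analytic function near the origin of $\mathbf R^n$ with $f(0)=0$, and let $\phi$ be a smooth function supported close to the origin. As $\lambda\to\infty$, the oscillatory integral

$$\int e^{i\lambda f(x)}\phi(x)\,dx \tag{1.1}$$

has an asymptotic expansion in the functions $\lambda^{-\alpha}(\ln\lambda)^\nu$, where $0\le\nu\le n-1$ and $\alpha$ runs through an arithmetic progression of positive rationals. The classical proofs rest on Hironaka's resolution of singularities; see [J], [Ma] and [AGV]. Greenblatt [G2] gave an elementary proof, with precise bounds on the coefficients and remainders. He deduced it from a theorem on the sublevel set integrals

$$J_t=\int_{\{x\in A:\ 0<f_1(x)<t,\ \dots,\ 0<f_l(x)<t\}}\phi(x)\,dx,\qquad A=\{x: g_1(x)>0,\dots,g_k(x)>0\}. \tag{1.2}$$

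This paper gives a short, self-contained proof of that theorem. No resolution, preparation or stratification theorem is assumed. Beyond calculus, we use only the identity theorem and the implicit function theorem for real-analytic functions.

Write $\|\phi\|_{r,Z}=\sup_{|\beta|\le r}\sup_{x\in Z}|\partial^\beta\phi(x)|$, and write $\|\phi\|_r$ when $x$ is unrestricted.

**Theorem 1.1** (Greenblatt). *Let $f_1,\dots,f_l,g_1,\dots,g_k$ be real-analytic near the origin of $\mathbf R^n$, with every $f_i(0)=0$. Put $Z=\{x\in cl(A): f_1(x)=\dots=f_l(x)=0\}$. There are a neighborhood $V$ of the origin, positive integers $q$ and $M$, and distributions $b_{\alpha,\nu}$ on $V$, indexed by $\alpha\in\{1/q,2/q,\dots\}$ and $0\le\nu\le n-1$, with the following properties.*

*For $\phi\in C_c^\infty(V)$ the function $J_t$ is smooth on $t>0$. For each real $a\ge0$,*

$$J_t=\sum_{\alpha\le a}\sum_{\nu=0}^{n-1}b_{\alpha,\nu}(\phi)\,t^\alpha(\ln t)^\nu+E_a(t). \tag{1.3}$$

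*The $b_{\alpha,\nu}$ are supported on $Z$, and*

$$|b_{\alpha,\nu}(\phi)|\le C_\alpha\|\phi\|_{M\alpha,Z}. \tag{1.4a}$$

*If $\epsilon>0$ and $(a,a+\epsilon]$ contains no multiple of $1/q$, then for all $j\ge0$ and $t>0$,*

$$|E_a^{(j)}(t)|\le C_{a,\epsilon,j}\,\|\phi\|_{Ma+j}\,t^{a+\epsilon-j}. \tag{1.4b}$$

This contains Theorem 1.1 of [G2]. There the remainder is estimated for $j\le a$ in terms of $\|\phi\|_{Ma}$, which follows on replacing $M$ by $M+1$. Also, $Z$ is taken there to be the larger set on which at least one $f_i$ vanishes.

The proof in [G2] starts from the resolution algorithm of [G1], refines it so that its cutoff functions become smooth on rectangles, and treats the resulting integrals by a further induction. There are other elementary routes to the resolution step.

- The algorithms of Bierstone and Milman [BiMi] and of Sussmann [Su] lead to overlapping charts, which have to be patched together before one can integrate.
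- The rectilinearization and preparation theorems of [P], [LR] and [ClM] belong to the theory of subanalytic functions. The related algorithm of [CGP] works with discriminants and complex roots.
- Greenblatt's simplified algorithm [G3] has prerequisites close to ours. It uses a decomposition by the faces of the Newton polyhedron, a nested induction to order monomials, and partitions of unity adapted to the blowups.

We avoid these constructions by proving a statement about the whole region between two analytic graphs, under the single hypothesis that $\partial_y^dF$ has no zero there. Three cuts along graphs then either finish the proof or lower $d$. The pieces are disjoint, so no cutoff functions have to be carried through the induction. On each piece, the expansion and all its derivatives come from one ordinary differential equation, with no Mellin inversion and no induction on the number of variables.

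Several of the ideas are borrowed. Theorem 2.1 below is a rectilinearization theorem of a known kind, and our contribution to it is the short proof. Centering at a zero of $\partial_y^{d-1}F$ and resolving the remaining Taylor coefficients is the method of [BiMi, Theorem 4.4], also used in [G3]. Rescaling those coefficients after a power substitution is the Newton–Puiseux step; compare [RSW] and [R]. Cutting along graphs is familiar from [LR], [PS] and [CGP]. The differential equation (3.4) is a real-variable form of Bernstein's functional equation [Be] for a monomial. Detecting expansions by the operators $t\,d/dt-\alpha$ is standard in Melrose's calculus of conormal distributions [Me].

The other asymptotic results of [G2] follow from Theorem 1.1 essentially as in that paper. We include the deductions for completeness.

**Theorem 1.2.** *Let $l=1$, and suppose $f=f_1$ is not identically zero near the origin. For suitable $V,q,M$, all $\phi\in C_c^\infty(V)$, all $a\ge1/q$ and all $\lambda\ge1$,*

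$$\int_Ae^{i\lambda f}\phi\,dx=\sum_{\alpha\le a}\sum_{\nu=0}^{n-1}B_{\alpha,\nu}(\phi)\,\lambda^{-\alpha}(\ln\lambda)^\nu+R_a(\lambda).$$

*The $B_{\alpha,\nu}$ satisfy (1.4a). With $\epsilon$ as above and any $j\ge 0$,*

$$|R_a^{(j)}(\lambda)|\le C_{a,\epsilon,j}\|\phi\|_{M(a+j)}\lambda^{-a-\epsilon-j}.$$

*If $f\ge0$ on $A$ near the origin, the same assertions hold for $\int_Ae^{-\lambda f}\phi\,dx$.*

**Proof.** The zero set of $f$ has measure zero, and Theorem 1.1 applies to both $f$ and $-f$. So it is enough to treat

$$\int_{A\cap\{f>0\}}e^{-\zeta f}\phi\,dx=\int_0^\infty e^{-\zeta t}\gamma(t)\,\partial_tJ_t\,dt,\qquad \zeta\in\{\lambda,\pm i\lambda\},$$

where $\gamma\in C_c^\infty(\mathbf R)$ equals 1 near $[0,\sup_V|f|]$. Insert (1.3). For $e(t)=\partial_t(t^\alpha(\ln t)^\nu)$ and any integer $r>\alpha$,

$$\int_0^\infty e^{-\zeta t}\gamma(t) e(t)\,dt=\partial_\alpha^\nu\big(\Gamma(\alpha+1)\zeta^{-\alpha}\big)-\zeta^{-r}\int_0^\infty e^{-\zeta t}\,\partial_t^r\big((1-\gamma(t))e(t)\big)\,dt .$$

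For $\operatorname{Re}\zeta>0$ this follows from the Gamma integral and integration by parts, and it extends to $\zeta=\pm i\lambda$ by continuity. The first term on the right has the required form. Since $r$ is arbitrary, the second decays rapidly with all its derivatives.

Up to a constant, the $j$th derivative of the contribution of $E_a$ is $\int_0^\infty e^{-\zeta t}g\,dt$ with $g=t^j\gamma E_a'$. Put $c=a+\epsilon+j$ and $r=\lfloor c\rfloor+1$. By (1.4b),

$$|g^{(k)}(t)|\le C\|\phi\|_{Ma+r+1}\,t^{c-1-k}\qquad(0\le k\le r).$$

Estimate the integral of $\gamma(\lambda t)g$ directly, and that of $(1-\gamma(\lambda t))g$ after $r$ integrations by parts. Each is at most $C\|\phi\|_{Ma+r+1}\lambda^{-c}$. Finally, $Ma+r+1\le(M+1+3q)(a+j)$, so it remains only to enlarge $M$. ∎

We also recover the theorem of Atiyah [At] and Bernstein and Gelfand [BGe].

**Theorem 1.3.** *Let $l=1$, and suppose $f=f_1\ge0$ on $A\cap V$. For $\phi\in C_c^\infty(V)$, the function $\int_Af^z\phi\,dx$ continues meromorphically from $\operatorname{Re}z>0$ to $\mathbf C$. Its poles lie in $\{-1/q,-2/q,\dots\}$ and have order at most $n$.*

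**Proof.** The integral equals $\int_0^Tt^z\,\partial_tJ_t\,dt$ for $T>\sup_V|f|$. The term $t^\alpha(\ln t)^\nu$ of (1.3) contributes $\partial_\alpha^\nu\big(\alpha T^{z+\alpha}/(z+\alpha)\big)$. By (1.4b), the contribution of $E_a$ is holomorphic for $\operatorname{Re}z>-a$, and $a$ is arbitrary. ∎

Section 2 proves the resolution theorem, and Section 3 uses it to prove Theorem 1.1.

## 2. Resolution of singularities on strips

Let $Q_n=[0,1]^n$. A function is *analytic on a set* if it is real-analytic on a neighborhood of that set. For nonnegative functions, $F\asymp G$ means $C^{-1}G\le F\le CG$ for some constant $C$.

**Definition.** An analytic function on $Q_n$ is *normal* if it equals $u(x)x^m$, where $x^m$ is a monomial and $u$ is analytic and nowhere zero on $Q_n$.

A normal function has a constant nonzero sign on the open cube. We need three other facts about analytic functions on $Q_n$.

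**(a)** If $G$ is normal and $|F|\le C|G|$, then $F/G$ is analytic.

**(b)** If $|F|\asymp x^m$, then $F$ is normal.

**(c)** If $FG$ is normal, then so are $F$ and $G$.

Indeed, if $F$ vanishes on the face $x_i=0$, then $F/x_i=\int_0^1(\partial_iF)(x_1,\dots,rx_i,\dots,x_n)\,dr$ is analytic. Repeated division gives (a), and (b) follows. If $FG=ux^m$ with $m_i>0$, then one factor vanishes on the whole face $x_i=0$, by the identity theorem. Dividing that factor by $x_i$ and inducting on $|m|$ gives (c).

**Definition.** A *tiling* of a compact set $K\subset\mathbf R^n$ is a finite family of analytic maps $\psi:Q_n\to K$ which take the open cube diffeomorphically onto disjoint open sets covering $K$ up to measure zero. It *resolves* $F$ if each $F\circ\psi$ is normal or identically zero.

If each map of a tiling of $K$ is composed with the maps of some tiling of $Q_n$, the result is again a tiling of $K$.

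**Theorem 2.1.** *Any finite set of analytic functions on $Q_n$ is resolved by a single tiling of $Q_n$.*

The proof is by induction on $n$. For the inductive step, write points of $\mathbf R^n$ as $(x,y)\in\mathbf R^{n-1}\times\mathbf R$.

**Definition.** A *strip* is a set $S=\{(x,y):x\in Q_{n-1},\ \xi(x)\le y\le\eta(x)\}$, where $\xi\le\eta$ are analytic on $Q_{n-1}$.

**Theorem 2.2.** *Let $n\ge2$ and assume Theorem 2.1 in dimension $n-1$. Let $F$ be analytic on a strip $S$, and suppose that for some $d\ge0$ the derivative $\partial_y^dF$ has no zero on $S$. Then for every analytic $h\not\equiv0$ on $Q_{n-1}$, some tiling of $S$ resolves $h(x)F(x,y)$.*

Theorem 2.1 in dimension $n-1$ is used through two operations.

*Base change.* Given a tiling of $Q_{n-1}$, we may substitute $\psi(x)$ for $x$ in all the data and treat each $\psi$ separately. Tilings of the new regions, followed by the maps $(x,y)\mapsto(\psi(x),y)$, together tile the old region. Identities, inequalities and the absence of zeros are preserved. In this way we may resolve finitely many functions of $x$, or replace each $x_i$ by a power of itself. We may also *subdivide* $Q_{n-1}$ into cubes so small that each lies in one member of a given open cover.

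*Cutting.* Given an analytic function $\theta(x)$, resolve $\theta-\xi$ and $\theta-\eta$. Then one of $\theta\le\xi$, $\ \xi\le\theta\le\eta$, $\ \eta\le\theta$ holds on all of $Q_{n-1}$. In the middle case, split the strip in two along $y=\theta(x)$. Thus we may assume that the strip lies on one side of this graph.

Strips with $\xi\equiv\eta$ have measure zero and are always discarded.

**Proof that Theorem 2.2 implies Theorem 2.1.** By (c), it suffices to resolve the product $F$ of those given functions that are not identically zero. If $n=1$, divide $[0,1]$ into closed intervals on each of which $F$ has no zero except perhaps at one endpoint. Parametrize each interval affinely, starting from that endpoint.

Let $n\ge2$. At any point of $Q_n$ the Taylor series of $F$ has a nonzero homogeneous part, say of degree $d$. This polynomial is nonzero at some vector $v$ with no zero coordinate, and then $\partial_v^dF\ne0$ near the point. Subdividing $Q_n$, we reduce to a cube $B$ on which one such derivative $\partial_v^dF$ has no zero.

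Choose affine coordinates with $\partial_y=\partial_v$ and $B\subset Q_{n-1}\times\mathbf R$. No face of $B$ is parallel to $v$, so

$$B=\{(x,y):\max_i\xi_i(x)\le y\le\min_i\eta_i(x)\}$$

for certain affine functions $\xi_i,\eta_i$. Make a base change resolving all differences among these $2n$ functions. The maximum and the minimum are then each given by a single analytic function, and the region is a strip or has measure zero. Apply Theorem 2.2 with $h=1$. ∎

The following lemma covers the case in which the induction for Theorem 2.2 stops.

**Lemma 2.3.** *The conclusion of Theorem 2.2 also holds if, in place of the hypothesis on $\partial_y^dF$, we assume that $\xi\ge0$ and $|F|\asymp y^d$ on $S$.*

**Proof.** Resolve $h$, $\xi$, $\eta$ and $\eta-\xi$. The substitution $y=(1-s)\xi(x)+s\eta(x)$, with $(x,s)\in Q_n$, tiles $S$ by one map. It satisfies $\max(\xi,s\eta)\le y\le\xi+s\eta$. If $\xi\equiv0$, we are done by (b). Otherwise $\xi/\eta$ is normal by (a) and (c), so for some multi-index $\beta$,

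$$|hF|\asymp(\text{a monomial in }x,s)\cdot(x^\beta+s)^d. \tag{2.1}$$

We resolve any function of this size by induction on $|\beta|$. If $\beta=0$, use (b). If $\beta_i>0$, divide $Q_n$ along the diagonal $x_i=s$. The two halves are parametrized by the substitutions $x_i\mapsto x_is$ and $s\mapsto x_is$, which take monomials to monomials. The first turns $x^\beta+s$ into $x^\beta s^{\beta_i}+s\asymp s$, so (b) applies. The second turns it into $x_i(x^\beta/x_i+s)$, which lowers $|\beta|$. ∎

**Proof of Theorem 2.2.** We induct on $d$. For $d=0$, replace $y$ by $y-\xi(x)$ and use Lemma 2.3. Now let $d\ge1$.

*Step 1: Centering.* Fix $x^0\in Q_{n-1}$. If $\partial_y^{d-1}F$ has no zero on the fiber of $S$ over $x^0$, it has none on nearby fibers. If it has a zero there, the implicit function theorem continues that zero to an analytic function $\theta(x)$ with $\partial_y^{d-1}F(x,\theta(x))=0$. In this case, over a small neighborhood of $x^0$, both $S$ and the graph of $\theta$ lie in a box on which $F$ is analytic and $\partial_y^dF\ne0$.

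After subdividing, one of these alternatives holds over all of $Q_{n-1}$. The first is covered by the induction hypothesis. In the second, cut along $y=\theta(x)$ and take $\pm(y-\theta(x))$ as the new variable $y$. Now $\xi\ge0$ and $\partial_y^{d-1}F(x,0)=0$, and $F$ is analytic with $\partial_y^dF\ne0$ on the whole strip $0\le y\le\eta(x)$. On that strip Taylor's formula reads

$$F(x,y)=\sum_{j=0}^{d-2}c_j(x)y^j+\int_0^y\frac{(y-r)^{d-1}}{(d-1)!}\,(\partial_y^dF)(x,r)\,dr. \tag{2.2}$$

The absolute value of the integral is $\asymp y^d$. So if the sum is empty or identically zero, Lemma 2.3 finishes the proof. Assume that it is not.

*Step 2: Rescaling.* Put $L=2\cdot d!$, so that each $L/(d-j)$ is an even integer. Resolve the function $\sum_jc_j^{L/(d-j)}$, and then replace each $x_i$ by $x_i^L$. This gives a monomial $\mu(x)$ with

$$\sum_{j=0}^{d-2}c_j^{L/(d-j)}\asymp\mu^L. \tag{2.3}$$

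In particular $|c_j|\le C\mu^{d-j}$, so by (a) we have $c_j=\mu^{d-j}c_j^*$ with $c_j^*$ analytic. Dividing (2.3) by $\mu^L$ and using continuity, we see that the $c_j^*$ have no common zero on $Q_{n-1}$. After subdividing, one of them, say $c_k^*$, has no zero at all.

On the set $\{(x,w):x\in Q_{n-1},\ w\ge0,\ \mu(x)w\le\eta(x)\}$ define the analytic function

$$G(x,w)=\sum_{j=0}^{d-2}c_j^*(x)w^j+\int_0^w\frac{(w-r)^{d-1}}{(d-1)!}\,(\partial_y^dF)(x,\mu(x)r)\,dr .$$

By (2.2), $F(x,\mu w)=\mu^dG(x,w)$.

*Step 3: Lowering $d$.* For a sufficiently small $\delta>0$ and a sufficiently large $R$, the following hold.

1. Where $w\le\delta$, we have $\partial_w^kG\ne0$. This is because $\partial_w^kG(x,0)=k!\,c_k^*(x)$ and $Q_{n-1}$ is compact.
2. Where $w>0$, we have $\partial_w^{d-1}G=\int_0^w(\partial_y^dF)(x,\mu r)\,dr\ne0$.
3. Where $y\ge R\mu$, we have $|F|\asymp y^d$. This is because $|c_j|y^j\le CR^{-1}y^d$ there, so the integral dominates in (2.2).

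Cut $S$ along $y=\delta\mu(x)$ and $y=R\mu(x)$. The pieces above $y=R\mu$ are handled by statement 3 and Lemma 2.3.

Let $\xi_1\le y\le\eta_1$ be any other piece, and make a base change so that $\mu$ is normal. Since $0\le\xi_1\le\eta_1\le R\mu$, the quotients $\xi_1/\mu$ and $\eta_1/\mu$ are analytic by (a). The substitution $y=\mu(x)w$ maps the strip

$$S^*=\{(x,w): x\in Q_{n-1},\ \xi_1/\mu\le w\le\eta_1/\mu\}$$

onto our piece, diffeomorphically over the interior of $Q_{n-1}$. It turns $hF$ into $(h\mu^d)\,G$. The strip $S^*$ lies in $\{0\le w\le\delta\}$ or in $\{\delta\le w\le R\}$. By statement 1 or 2, a $w$-derivative of $G$ of order less than $d$ has no zero on $S^*$. The induction hypothesis, with $h\mu^d$ in place of $h$, completes the proof. ∎

## 3. Proof of Theorem 1.1

Theorem 2.1 will reduce the problem to a single monomial. Let $1\le p\le n$ and $m=(m_1,\dots,m_p,0,\dots,0)$, where $m_1,\dots,m_p$ are positive integers. Put $Y=\{y\in Q_n:y^m=0\}$. Call $\Phi\in C^\infty(Q_n)$ *admissible* if it vanishes near the faces $y_1=1,\dots,y_p=1$, and set

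$$K_\Phi(t)=\int_{\{y\in Q_n:\ y^m<t\}}\Phi(y)\,dy. \tag{3.1}$$

**Theorem 3.1.** *Let $q$ be a positive common multiple of $m_1,\dots,m_p$. For admissible $\Phi$, the function $K_\Phi$ is smooth on $t>0$. Moreover (1.3), (1.4a) and (1.4b) hold with $K_\Phi(t),\ \Phi,\ Y,\ 2q|m|$ in place of $J_t,\ \phi,\ Z,\ M$, with coefficients depending linearly on $\Phi$.*

**Proof that Theorem 3.1 implies Theorem 1.1.** Take a closed cube $B$ centered at the origin on which all the given functions are analytic. By Theorem 2.1, some tiling of $B$ resolves all the $f_i$, the $g_j$ and the differences $f_i-f_{i'}$. Each of these then has constant sign, possibly zero, on each open tile.

Only the maps $\psi$ for which all $f_i\circ\psi$ and $g_j\circ\psi$ are positive on the open cube contribute to $J_t$. For such a map, one of the $f_i\circ\psi$ is the largest throughout $Q_n$. Call it $F_\psi$. Then for $\phi$ supported in $B$,

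$$J_t=\sum_\psi\int_{\{x\in Q_n:\ F_\psi(x)<t\}}(\phi\circ\psi)\,|\det \psi'|\,dx. \tag{3.2}$$

The factor $|\det\psi'|$ is smooth on $Q_n$, since $\det\psi'$ does not change sign. Also $\psi$ maps $\{F_\psi=0\}$ into $Z$, since $\psi(Q_n)\subset cl(A)$ and $0\le f_i\circ\psi\le F_\psi$ for all $i$.

Let $x^0\in Q_n$ be a zero of $F_\psi$. After renumbering the variables, we can write

$$F_\psi=v(x)\,x_1^{m_1}\cdots x_p^{m_p},\qquad v(x^0)>0,\quad x^0_1=\dots=x^0_p=0,$$

with $p\ge1$ and $m_1,\dots,m_p\ge1$. Put $y_1=v(x)^{1/m_1}x_1$ and $y_i=x_i$ for $i>1$. These are coordinates on a small neighborhood of $x^0$. There the cube is still described by $y\in Q_n$, we have $y_1,\dots,y_p<1/2$, and $F_\psi=y_1^{m_1}\cdots y_p^{m_p}$.

Choose finitely many smooth functions, each compactly supported in such a neighborhood, whose sum is 1 on an open set $O_\psi\supset\{F_\psi=0\}$. The compact set $\psi(Q_n\setminus O_\psi)$ misses the origin, because every $f_i(0)=0$. Let $V\subset B$ be a neighborhood of the origin disjoint from all these compact sets.

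For $\phi\in C_c^\infty(V)$ we may insert these partitions of unity into (3.2). Thus $J_t$ is a finite sum of integrals (3.1). In each, $\Phi$ is admissible and is the product of a fixed smooth function with $\phi\circ\psi$, written in the coordinates $y$. The chain and product rules give

$$\|\Phi\|_r\le C_r\|\phi\|_r,\qquad \|\Phi\|_{r,Y}\le C_r\|\phi\|_{r,Z}.$$

Take $q$ to be a common multiple of all the exponents that occur, apply Theorem 3.1, and add. ∎

**Proof of Theorem 3.1.** Write $D=t\,d/dt$. Constants are independent of $\Phi$ and $t$.

*Step 1: The differential equation.* Let $i\le p$, and extend $\Phi$ by zero to $y_i>1$. Rescaling $y_i$ gives, for $r>0$,

$$K_\Phi(r^{m_i}t)=\int_{\{y^m<t\}}r\,\Phi(y_1,\dots,ry_i,\dots,y_n)\,dy,$$

where $y_i$ now ranges over $[0,\infty)$. The right side is smooth in $r$, so $K_\Phi$ is smooth. Differentiating at $r=1$, we get

$$m_iDK_\Phi=K_{(1+y_i\partial_i)\Phi}. \tag{3.3}$$

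Now $\prod_{k=0}^{r-1}(y_i\partial_i-k)=y_i^r\partial_i^r$ for every integer $r\ge0$. So for each integer $N\ge0$, iterating (3.3) yields

$$P_N(D)K_\Phi=K_{y^{Nm}\partial^{Nm}\Phi},\qquad P_N(s)=\prod_{i=1}^p\prod_{k=1}^{Nm_i}(m_is-k). \tag{3.4}$$

The roots of $P_N$ are multiples of $1/q$ in $(0,N]$, each of multiplicity at most $p\le n$.

The right side of (3.4) is small. Indeed, for $0<\sigma<1/q$, admissible $\Phi$, and all $j\ge0$ and $t>0$,

$$|D^jK_{y^{Nm}\Phi}(t)|\le C\|\Phi\|_j\,t^{N+\sigma}. \tag{3.5}$$

For $j=0$, note that $y^{Nm}\le t^{N+\sigma}y^{-\sigma m}$ where $0<y^m<t$, and that $y^{-\sigma m}$ is integrable on $Q_n$. The general case follows from (3.3), since $(1+y_1\partial_1)(y^{Nm}\Phi)=y^{Nm}(1+Nm_1+y_1\partial_1)\Phi$.

*Step 2: Solving the equation.* For $\alpha\le N$ define

$$H_\alpha g(t)=\int_0^1g(rt)\,r^{-\alpha-1}\,dr=t^\alpha\int_0^tg(s)\,s^{-\alpha-1}\,ds .$$

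On functions with bounds $|D^jg|\le C_jt^{N+\sigma}$, the operator $H_\alpha$ commutes with $D$ and is a right inverse of $D-\alpha$. It preserves each of these bounds up to the factor $(N+\sigma-\alpha)^{-1}$.

Apply one $H_\alpha$ for each root of $P_N$, counted with multiplicity, to the right side of (3.4), and divide by the leading coefficient of $P_N$. We obtain a function $W_N$, linear in $\Phi$, with $P_N(D)(K_\Phi-W_N)=0$ and

$$|D^jW_N(t)|\le C\|\Phi\|_{N|m|+j}\,t^{N+\sigma}. \tag{3.6}$$

In the variable $\ln t$, the operator $P_N(D)$ has constant coefficients. Hence

$$K_\Phi(t)=\sum_{\alpha\le N}\sum_{\nu=0}^{n-1}b_{\alpha,\nu}(\Phi)\,t^\alpha(\ln t)^\nu+W_N(t), \tag{3.7}$$

where $\alpha$ runs over positive multiples of $1/q$. The functions $t^\alpha(\ln t)^\nu$ are linearly independent on $[1,2]$, so

$$|b_{\alpha,\nu}(\Phi)|\le C\sup_{[1,2]}|K_\Phi-W_N|\le C\|\Phi\|_{N|m|}\qquad(\alpha\le N). \tag{3.8}$$

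No nonzero combination of the $t^\alpha(\ln t)^\nu$ with $\alpha\le N$ is $O(t^{N+\sigma})$ as $t\to0$. Therefore $b_{\alpha,\nu}(\Phi)$ does not depend on the choice of $N\ge\alpha$ or of $\sigma$.

*Step 3: The remainder.* Given $a$ and $\epsilon$, take $N=\lfloor qa\rfloor$. Every exponent $\alpha\le a$ is then at most $N$. Also $a+\epsilon<(N+1)/q\le N+1/q$, so we can choose $\sigma$ with $a+\epsilon\le N+\sigma$. We claim that

$$|D^jE_a(t)|\le C\|\Phi\|_{N|m|+j}\,t^{a+\epsilon}.$$

For $t\le1$ this follows from (3.6) and (3.8), because $E_a$ is $W_N$ plus terms of (3.7) with $\alpha>a+\epsilon$. For $t\ge1$, write $E_a$ as $K_\Phi$ minus the terms with $\alpha\le a$. Then use (3.8) and the bound $|D^jK_\Phi|\le C\|\Phi\|_j$ given by (3.3).

Since $t^j(d/dt)^j=D(D-1)\cdots(D-j+1)$ and $N\le qa$, the claim gives (1.4b).

*Step 4: The coefficients.* Fix $\alpha$ and take $N=q\alpha$. Let $\chi\in C^\infty[0,1]$ equal 1 near 0 and vanish near 1. For $i\le p$ put

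$$T_i\Phi=\chi(y_i)\sum_{k<Nm_i}\frac{y_i^k}{k!}\,\partial_i^k\Phi\big|_{y_i=0}.$$

These operators commute and preserve admissibility. The function $\prod_{i\le p}(1-T_i)\Phi$ vanishes to order at least $Nm_i$ on each face $y_i=0$ with $i\le p$. By Taylor's formula, it is $y^{Nm}$ times an admissible function. By (3.5) and the uniqueness in Step 2, $b_{\alpha,\nu}$ annihilates it.

Expanding the product, we find that $b_{\alpha,\nu}(\Phi)$ is a signed sum of the numbers $b_{\alpha,\nu}(T_I\Phi)$, where $T_I=\prod_{i\in I}T_i$ and $\emptyset\ne I\subset\{1,\dots,p\}$. Each $T_I\Phi$ is a sum of fixed smooth functions times derivatives of $\Phi$ of order at most $N|m|$, evaluated on the set $\{y_i=0\text{ for }i\in I\}\subset Y$. So by (3.8),

$$|b_{\alpha,\nu}(\Phi)|\le C\sum_I\|T_I\Phi\|_{N|m|}\le C\|\Phi\|_{2N|m|,Y}=C\|\Phi\|_{2q|m|\alpha,Y}.$$

This is (1.4a). Theorem 3.1 is proved, and with it Theorem 1.1. ∎

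## References

[AGV] V. Arnold, S. Gusein-Zade, A. Varchenko, *Singularities of Differentiable Maps, Volume II*, Birkhäuser, 1988.

[At] M. Atiyah, *Resolution of singularities and division of distributions*, Comm. Pure Appl. Math. **23** (1970), 145–150.

[Be] I. N. Bernstein, *The analytic continuation of generalized functions with respect to a parameter*, Funct. Anal. Appl. **6** (1972), 273–285.

[BGe] I. N. Bernstein, S. I. Gelfand, *Meromorphy of the function $P^\lambda$*, Funkcional. Anal. i Priložen. **3** (1969), no. 1, 84–85.

[BiMi] E. Bierstone, P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS **67** (1988), 5–42.

[CGP] T. Collins, A. Greenleaf, M. Pramanik, *A multi-dimensional resolution of singularities with applications to analysis*, Amer. J. Math. **135** (2013), 1179–1252.

[ClM] R. Cluckers, D. J. Miller, *Lebesgue classes and preparation of real constructible functions*, arXiv:1209.3439.

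[G1] M. Greenblatt, *An elementary coordinate-dependent local resolution of singularities and applications*, arXiv:math/0609217.

[G2] M. Greenblatt, *Resolution of singularities, asymptotic expansions of oscillatory integrals, and related phenomena*, arXiv:0709.2496.

[G3] M. Greenblatt, *A constructive elementary method for local resolution of singularities*, arXiv:1207.1902.

[J] P. Jeanquartier, *Développement asymptotique de la distribution de Dirac attachée à une fonction analytique*, C. R. Acad. Sci. Paris Sér. A-B **271** (1970), A1159–A1161.

[LR] J.-M. Lion, J.-P. Rolin, *Théorème de préparation pour les fonctions logarithmico-exponentielles*, Ann. Inst. Fourier **47** (1997), 859–884.

[Ma] B. Malgrange, *Intégrales asymptotiques et monodromie*, Ann. Sci. École Norm. Sup. (4) **7** (1974), 405–430.

[Me] R. Melrose, *Calculus of conormal distributions on manifolds with corners*, Internat. Math. Res. Notices (1992), no. 3, 51–61.

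[P] A. Parusiński, *Subanalytic functions*, Trans. Amer. Math. Soc. **344** (1994), 583–595.

[PS] D. H. Phong, E. M. Stein, *The Newton polyhedron and oscillatory integral operators*, Acta Math. **179** (1997), 105–152.

[R] A. Rainer, *Quasianalytic multiparameter perturbation of polynomials and normal matrices*, arXiv:0905.0837.

[RSW] J.-P. Rolin, P. Speissegger, A. Wilkie, *Quasianalytic Denjoy–Carleman classes and o-minimality*, J. Amer. Math. Soc. **16** (2003), 751–777.

[Su] H. Sussmann, *Real analytic desingularization and subanalytic sets: an elementary approach*, Trans. Amer. Math. Soc. **317** (1990), 417–461.
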